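\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\moduli}{\mathcal{M}_{r,a,\delta}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hyp}{\mathbf{U}}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title[Moduli of 2-elementary $K3$ surfaces]{A short proof of the rationality of the moduli spaces of 2-elementary $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ma, seventy-three of the seventy-five moduli spaces of $K3$ surfaces with non-symplectic involution are rational.
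We give a short proof, which needs no calculation of covering degrees and takes none of the seventy-three cases as known.
\end{abstract}

\maketitle

\section{Introduction}

An involution of a $K3$ surface can be studied through the curves it fixes or through its action on cohomology.
In this article we use the first method when there is a fixed curve of genus at least two, and the second otherwise.
This division leads to a short proof of the known rationality theorem for the moduli spaces.

A \textit{2-elementary $K3$ surface} is a pair $(X,\iota)$ of a complex $K3$ surface and an involution acting by $-1$ on $H^0(K_X)$.
Nikulin \cite{Ni2} sorted these pairs into seventy-five families, indexed by triplets $(r,a,\delta)$.
Each family has an irreducible moduli space $\moduli$ of dimension $20-r$ (\cite{Yo1}, \cite{Yo2}).
We shall reprove the following.

\begin{theorem}[Ma \cite{Ma2}]\label{main}
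If $(r,a,\delta)$ is neither $(1,1,1)$ nor $(2,2,0)$, then $\moduli$ is rational.
\end{theorem}

The two excluded spaces correspond to plane sextics and to curves of bidegree $(4,4)$, and we say nothing about them.

The cases $\M_{5,5,1}$, $\M_{10,10,0}$, $\M_{10,2,0}$ and $\M_{11,11,1}$ go back to Shepherd-Barron \cite{SB2}, Kond\=o \cite{Ko} and Dolgachev--Kond\=o \cite{D-K}.
The proof of the general theorem in \cite{Ma2} has two laborious parts.
One is to find period maps $U/G\dashrightarrow\moduli$ of degree $1$.
In about fifty cases the degree is obtained by labelling the singularities of a branch curve and counting the elements of a finite orthogonal group, and in five of them one must then divide by a Weyl group.
The other part is the rationality of the quotients $U/G$.
Besides the cases just mentioned, it draws on the unirationality theorem of \cite{Ma1} and on the rationality of many moduli spaces of curves: those of genus $3$, $4$, $5$ and $6$, several trigonal loci, plane quintics, and others.

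We also work with birational period maps, but we use none of these calculations or results.
There are three points.

$(\alpha)$ Suppose that $\iota$ fixes a curve $C$ of genus $g\geq2$.
We choose a model that can be read off from $(X,\iota)$: the surface $Y=X/\iota$, its image by $|K_Y+C|$, or the image of $X$ by $|C|$.
The period map is then generically injective by construction.
The same observation spares us the calculation of $\delta$.

$(\beta)$ When $g\leq1$ we do not construct $(X,\iota)$ at all.
Apart from a few immediate cases, duality of lattices turns $\moduli$ into a moduli space of elliptic $K3$ surfaces with a fiber of type $I_m^*$ and at most one other reducible fiber.
Their Weierstrass equations form a linear system with a solvable group of symmetries.
One argument thus settles fifteen spaces, among them all those treated in \cite{Ma2} by Weyl groups or in its Appendix.

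$(\gamma)$ Every quotient that occurs is reduced by elementary normalizations to symmetric functions or to the general theorems on triangular groups and on $\SL_2$.
The only other rationality theorems we need are those of L\"uroth and Castelnuovo.

Most of the models themselves are known.
Those of \S\ref{sec:k=0} and Table \ref{table1} appear, up to small changes, in \cite{Ma2}; see also \cite{A-N}, \cite{Na}.
We follow \cite{Ma2} in the use of the theorems of Miyata and Katsylo, and the fixed curve is already used there to prove injectivity for some trigonal families.
Symmetric sextics for $g=2$ were studied by G.~and M.~Kapustka \cite{K-K}.
The passage to the dual lattice and to its even part is due to \cite{Ko}, \cite{Al}, \cite{D-K}, and was applied to further cases in \cite{Ma2}.
In particular, $(\beta)$ extends the argument of \cite{D-K}, where the fiber $I_5^*$ occurs.
The lattices arising for $g=0$ belong to the series studied by Vinberg \cite{Vi} and Laza--O'Grady \cite{L-O}, for which Clingher--Malmendier--Williams \cite{C-M-W} give Weierstrass models and modular forms.

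In \S\ref{sec:inv} and \S\ref{sec:K3} we collect the tools.
With $k=(r-a)/2$, the case $k=0$, $g\geq3$ is treated in \S\ref{sec:k=0}, and the case $k>0$, $g\geq3$ in \S\ref{sec:g>2}.
The case $g=2$ occupies \S\ref{sec:g=2}, and the proof is completed in \S\ref{sec:g<2}.


\section{Rationality of quotient varieties}\label{sec:inv}

For a linear algebraic group $G$ acting on an irreducible variety $U$, we write $U/G$ for a model of the field $\C(U)^G$.
By Rosenlicht's theorem its general points correspond to the general orbits (\cite{P-V}).
The sign $\sim$ means birational equivalence, and $V_n$ is the space of binary forms of degree $n$ in $s,t$.

\subsection{General results}

\begin{theorem}[Miyata \cite{Mi}]\label{Miyata}
If $G$ acts on a vector space $V$ by triangular matrices, then $V/G$ is rational.
\end{theorem}

In particular, the quotient of a projective space $\proj V$ by a connected solvable group is rational: take the inverse image of the group in $\GL(V)$.

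\begin{theorem}[Katsylo, Bogomolov \cite{Ka}, \cite{B-K}]\label{Katsylo}
Let $D$ be a diagonalizable group.
For every representation $V$ of $\SL_2\times D$, the quotient $V/(\SL_2\times D)$ is rational.
\end{theorem}

The cited result is the case where $D$ is a torus (see also \cite{P-V}, Theorem 2.12).
In general, $D$ acts through the torus $T$ that rescales the irreducible summands of $V$.
A variety with a torus action is birational to the product of its quotient and a torus, so $V/(\SL_2\times D)\sim V/(\SL_2\times T)\times\C^N$ for some $N$.
Since $\Or_3=\PGL_2\times\{\pm1\}$, the theorem shows that $V/\Or_3$ and $\proj V/\Or_3$ are rational for any representation $V$ of $\Or_3$.

We use two standard methods (\cite{P-V}, and \cite{C-G-R}, Lemma 4.4).
An action is \textit{almost free} if its general stabilizer is trivial.

\begin{proposition}[slice method]
Let $Z\subset U$ be an irreducible subvariety stable under a subgroup $H\subset G$.
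If $G\cdot Z$ is dense, and $G$-equivalent points of some dense open subset of $Z$ are $H$-equivalent, then $U/G\sim Z/H$.
This applies to an irreducible fiber of an equivariant map onto a homogeneous space $G/H$.
\end{proposition}

\begin{proposition}[no-name lemma]
Let $G$ act almost freely on $U$, and let $E$ be a $G$-linearized vector bundle of rank $m$ over $U$.
Then $E$ is $G$-birational over $U$, linearly on the fibers, to $U\times\C^m$ with trivial action on $\C^m$.
\end{proposition}

\subsection{Three consequences}

The first lemma removes a group of translations.
The $\SL_2$-invariant bilinear form on $V_n$ is given by $\langle s^it^{n-i},s^{n-i}t^i\rangle=(-1)^i/\binom ni$, all other pairs of monomials being orthogonal.

\begin{lemma}\label{translation}
Let $n_0,\dots,n_N\geq0$ be an arithmetic progression with $N\geq3$, $\min(n_2,n_3)\geq1$ and $\max(n_2,n_3)\geq3$.
Let $H=\SL_2\times(\C^\times)^2$ act on $V=\bigoplus_iV_{n_i}$, where $(\lambda,\mu)$ multiplies the $i$-th summand by $\lambda\mu^i$.
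Suppose that the action extends to $G=A\rtimes H$, where $A$ is a vector group and $e\in A$ acts by
\[
(f_0,f_1,\dots)\mapsto(f_0,\ f_1+e\cdot f_0,\ \dots)
\]
with $e\cdot f_0$ bilinear.
Suppose also that for some $f_0$ the map $e\mapsto e\cdot f_0$ is injective and its image is a nondegenerate subspace of $V_{n_1}$.
Then $V/G$ is rational.
\end{lemma}

\begin{proof}
The last hypothesis is open in $f_0$.
Where it holds, each $A$-orbit has exactly one point with $f_1\perp A\cdot f_0$.
These points form an $H$-stable variety $Z$, and $V/G\sim Z/H$.

Put $V'=V_{n_2}\oplus V_{n_3}$.
A general point of $\proj V_n$ has finite stabilizer in $\PGL_2$ for $n\geq3$, so $\PGL_2$ acts almost freely on $\proj V_{n_2}\times\proj V_{n_3}$.
Hence an element of $H$ fixing a general point of $V'$ has the form $(\pm1,\lambda,\mu)$.
It acts on the summands by the geometric progression $(\pm1)^{n_i}\lambda\mu^i$, which equals $1$ for $i=2,3$ and therefore for all $i$.
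Thus the image of $H$ in $\GL(V)$ acts almost freely on $V'$.
Up to passing to open sets, $Z\to V'$ is a composition of two linearized vector bundles: first choose $f_0$ and the $f_i$ with $i\geq4$, then choose $f_1$.
By the no-name lemma $Z/H$ is birational to the product of $V'/H$ and an affine space, and Theorem \ref{Katsylo} applies.
\end{proof}

The second lemma deals with solvable groups having two components.

\begin{lemma}\label{swap}
The quotient $U/G$ is rational in the following cases.

$(1)$ $G\subset\aut(\proj^1\times\proj^1)$ is the stabilizer of a point $p$, and $U$ is the system of curves of bidegree $(n,n)$ with multiplicity $\geq i$ at $p$, where $(n,i)=(3,0)$, $(3,1)$ or $(4,2)$.

$(2)$ $G\subset\PGL_3$ is the stabilizer of the union of two lines meeting at $p$, and $U$ is the system of quartics with multiplicity $\geq i$ at $p$, where $i=0$ or $1$.
\end{lemma}

\begin{proof}
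Choose affine coordinates $x,y$ such that $p=(\infty,\infty)$ in (1), and the lines are $xy=0$ in (2).
Write the equation of a curve as $\sum c_{uv}x^uy^v$.
We have $G=\C^2\rtimes H$, where $H$ is generated by the scalings of $x,y$ and their exchange.
The element $(\alpha,\beta)\in\C^2$ sends $(x,y)$ to $(x+\alpha,y+\beta)$ in (1), and to $(x,y)/(1+\alpha x+\beta y)$ in (2).
For a general curve there is a unique such element that achieves
\[
c_{n-i-1,n}=c_{n,n-i-1}=0\ \text{ in (1)},\qquad c_{i+1,0}=c_{0,i+1}=0\ \text{ in (2)}.
\]
None of these coefficients is $c_{21}$, $c_{12}$ or $c_{22}$.
A unique scaling of $x$, $y$ and the equation then gives $c_{21}=c_{12}=c_{22}=1$.
Only the exchange of $x$ and $y$ is left.
It acts on the remaining coefficients as a linear involution, so Theorem \ref{Miyata} applies.
\end{proof}

\begin{lemma}\label{S5}
Let $Z$ be a Grassmannian of subspaces of a representation $W$ of $\Sym_5$, and assume that $\Sym_5$ acts faithfully on $Z$.
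If $E$ is a linearized vector bundle of rank $m\geq6$ over an invariant dense open subset of $Z$, then $\proj E/\Sym_5$ is rational.
\end{lemma}

\begin{proof}
Let $P=\C^5$ be the permutation representation, so that $P/\Sym_5\simeq\C^5$.
The no-name lemma for $E$, for $Z\times P\to Z$, and for $W\times P\to P$ gives
\[
\proj E/\Sym_5\sim(Z/\Sym_5)\times\C^{m-1}\sim((Z\times P)/\Sym_5)\times\C^{m-6}\sim Z\times(P/\Sym_5)\times\C^{m-6}.\qedhere
\]
\end{proof}


\section{2-elementary $K3$ surfaces}\label{sec:K3}

\subsection{The moduli spaces}

Root lattices are taken negative definite, $\hyp$ is the hyperbolic plane, and $L(2)$ is the lattice $L$ with its form doubled.
For an even lattice $L$, the group $A_L=L^\vee/L$ carries the discriminant form $q\colon A_L\to\mathbb{Q}/2\Z$.
If $A_L\simeq(\Z/2)^a$, then $L$ is \textit{2-elementary} of \textit{length} $a$.
Its \textit{parity} $\delta$ is $0$ if $q$ takes integral values, and $1$ otherwise.
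We need two facts from \cite{Ni1}.
\begin{itemize}
\item An indefinite even 2-elementary lattice is determined by its signature, length and parity.
\item Let $N$ be a nondegenerate primitive sublattice of an even unimodular lattice, and $T=N^\perp$.
There is a natural isomorphism $A_N\simeq A_T$ changing the sign of $q$.
Given a second such pair $N',T'$, isometries $N\to N'$ and $T\to T'$ extend to the unimodular lattices if and only if they are compatible with these isomorphisms.
\end{itemize}
For a lattice $L$ of signature $(2,n)$ we put
\[
\mathcal{F}(L)=\Or(L)\backslash\{\C\omega\in\proj(L\otimes\C)\mid(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.
\]

For a 2-elementary $K3$ surface $(X,\iota)$, let $L_\pm\subset H^2(X,\Z)$ be the eigenlattices of $\iota$.
They are 2-elementary with the same length $a$ and parity $\delta$, and have signatures $(1,r-1)$ and $(2,20-r)$.
This defines $(r,a,\delta)$. Put
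\[
g=11-\frac{r+a}2,\qquad k=\frac{r-a}2 .
\]

\begin{theorem}[Nikulin \cite{Ni2}, \cite{A-N}]\label{Nikulin}
The pairs $(g,k)$ that occur are those with $0\leq k\leq k_g$, where
\[
\begin{array}{c|ccccccccccc}
g&0&1&2&3&4&5&6&7&8&9&10\\ \hline
k_g&9&9&9&6&5&5&5&2&1&1&1
\end{array}
\]
Both parities occur for
\[
(g,k)=(9,0),(6,1),(5,4),(4,3),(3,2),(2,1),(2,5),(1,0),(1,4),(1,8),(0,7).
\]
For any other pair only one parity occurs, and it is $1$ if $g\leq1$.
The fixed locus of $\iota$ is empty for $(r,a,\delta)=(10,10,0)$ and consists of two elliptic curves for $(10,8,0)$.
Otherwise it is the disjoint union of a curve of genus $g$ and $k$ further curves, which are rational.
\end{theorem}

\begin{theorem}[Yoshikawa \cite{Yo1}, \cite{Yo2}]
The variety $\mathcal{F}(L_-)$ is irreducible.
The period $H^{2,0}(X)$ gives a bijection from the isomorphism classes of pairs $(X,\iota)$ of type $(r,a,\delta)$ to a Zariski open subset $\moduli$ of $\mathcal{F}(L_-)$.
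The period map of an algebraic family of such pairs is a morphism.
\end{theorem}

Note that
\[
\dim\moduli=20-r=9+g-k .
\]

\subsection{Period maps}\label{ssec:period}

We say that a $G$-invariant rational map on $U$ \textit{separates orbits} if, on some dense open subset of $U$, points with the same image are $G$-equivalent.

\begin{lemma}\label{criterion}
If a $G$-invariant map $U\dashrightarrow\moduli$ separates orbits and $\dim U-\dim G\geq9+g-k$, then $U/G\dashrightarrow\moduli$ is birational.
\end{lemma}

\begin{proof}
The map is generically injective, the target is irreducible, and $\dim U/G\geq\dim U-\dim G$.
\end{proof}

Suppose that two families with the same $(g,k)$ satisfy this lemma, and that no general member of one is isomorphic to a general member of the other.
Then they cannot dominate the same moduli space, so they account for both parities.
This is how we shall deal with $\delta$.

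Recall finally that if $Y$ is a smooth rational surface and $B\in|{-2K_Y}|$ is smooth, the double cover of $Y$ branched along $B$ is a 2-elementary $K3$ surface with fixed locus $B$ (\cite{A-N}).
It determines $(Y,B)$ as its quotient and branch curve.


\section{The case $k=0$}\label{sec:k=0}

In this section we treat $\M_{r,r,1}$ for $2\leq r\leq8$.
Let $Y$ be a del Pezzo surface of degree $d=10-r$ other than $\proj^1\times\proj^1$.
A general $B\in|{-2K_Y}|\simeq\proj^{3d}$ is a smooth curve of genus $d+1$, so the double cover has $a=r=10-d$.
The parity is in question only for $r=2$.
There $L_+$ contains ${\rm Pic}(Y)(2)=\langle2\rangle\oplus\langle-2\rangle$ and has the same discriminant, so $\delta=1$.

In each case below we describe a space $U$ of pairs $(Y,B)$ and a group $G$ whose general orbits are the isomorphism classes, with $\dim U-\dim G=10+d$.
Then $\M_{r,r,1}\sim U/G$ by Lemma \ref{criterion}.
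For the models and automorphisms of del Pezzo surfaces see \cite{Do}, Chapter 8.

\subsection{Toric surfaces}

\begin{proposition}
The spaces $\M_{2,2,1}$, $\M_{3,3,1}$ and $\M_{4,4,1}$ are rational.
\end{proposition}

\begin{proof}
Here $U=|{-2K_Y}|$, and $G=\aut(Y)$ has dimension $2d-10$.

For $d=8$, $U$ consists of the plane sextics $\sum_{i=0}^4f_iz^{4-i}$ with $f_i\in V_{2+i}$, and $G$ is the stabilizer of $[0,0,1]$ in $\PGL_3$.
Apply Lemma \ref{translation} to the translations $z\mapsto z+e$, $e\in V_1$.
We have $e\cdot f_0=4ef_0$, and for $f_0=st$ the image $\langle s^2t,st^2\rangle\subset V_3$ is nondegenerate.

For $d=7$, $Y$ is the blow-up of $\proj^1\times\proj^1$ at a point, and $G$ is the stabilizer of that point.
This is the case $(n,i)=(4,2)$ of Lemma \ref{swap}.

For $d=6$, $Y$ is a compactification of the torus $T=\{t_1t_2t_3=1\}$, and $G=T\rtimes(\Sym_3\times\Sym_2)$, where $\Sym_2$ acts by inversion.
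The space $H^0(-2K_Y)$ is spanned by $1$, the six monomials $t_i^{\pm1}$, and twelve further Laurent monomials.
These three sets span subrepresentations.
Normalizing the constant term to $1$ gives $U/G\sim(\C^6\oplus\C^{12})/G$.
On $\C^6=\{\sum a_it_i+b_it_i^{-1}\}$ the field of $T$-invariants is generated by
\[
p_i=a_ib_i,\qquad u=a_1a_2a_3,\qquad v=b_1b_2b_3,\qquad\text{where }uv=p_1p_2p_3 .
\]
The group $\Sym_3$ permutes the $p_i$, and $\Sym_2$ exchanges $u$ and $v$.
This action is faithful and $T$ acts almost freely on $\C^6$, so $G$ acts almost freely on $\C^6$.
The field of $G$-invariants is generated by the four functions $\sum p_i$, $\sum_{i<j}p_ip_j$, $u+v$ and $uv$.
Hence $\C^6/G$ is rational, and the no-name lemma finishes the proof.
\end{proof}

\subsection{Quintic and quartic surfaces}

The argument for $d=4$ is a variant of Shepherd-Barron's 2-form trick \cite{SB1}.
For $d=5$ compare \cite{SB2}.

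\begin{proposition}
The spaces $\M_{5,5,1}$ and $\M_{6,6,1}$ are rational.
\end{proposition}

\begin{proof}
For $d=5$ the surface $Y$ is unique, and $G=\aut(Y)=\Sym_5$ acts faithfully on $U=|{-2K_Y}|=\proj^{15}$.
So $H^0(-2K_Y)=W\oplus W'$ with $W$ irreducible and $1<\dim W\leq6$.
The action on $\proj W$ is faithful, since the alternating group is simple.
Projection from $W'$ identifies $U$ birationally with the projectivization of the bundle $\mathcal{O}(-1)\oplus W'$ over $\proj W$.
Its rank is at least $11$, so Lemma \ref{S5} applies.

For $d=4$, let $V$ be the space of quadratic forms in $x_1,\dots,x_5$, and $Z$ the Grassmannian of $2$-planes $\Pi\subset\langle x_1^2,\dots,x_5^2\rangle$.
If the Pl\"ucker coordinates $p_{ij}$ of $\Pi$ are nonzero, $\Pi$ defines an anticanonically embedded quartic del Pezzo surface, and $|{-2K_Y}|=\proj(V/\Pi)$.
Let $U$ be the resulting $\proj^{12}$-bundle, of dimension $18$.
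An isomorphism between two of these surfaces permutes the coordinate points, which are the vertices of the singular quadrics in the pencils.
Thus $G=T\rtimes\Sym_5$, where $T$ is the diagonal torus of $\PGL_5$.

For $(\Pi,[f])\in U$ and $i\ne j$, let $c_{ij}=c_{ji}$ be the coefficient of $x_ix_j$ in $f$.
Since $p_{ji}=-p_{ij}$, the matrix
\[
M_{ij}=c_{ij}/p_{ij},\qquad M_{ii}=0,
\]
is skew-symmetric. It is well defined up to a scalar.
For fixed $\Pi$ it runs through all skew-symmetric $5\times5$ matrices, so in general its kernel is a point $\kappa\in\proj^4$ with nonzero coordinates.
The substitution $x_i\mapsto\tau_ix_i$ multiplies $c_{ij}$ by $\tau_i\tau_j$ and $p_{ij}$ by $\tau_i^2\tau_j^2$, hence $\kappa_i$ by $\tau_i$.
The group $\Sym_5$ permutes the $\kappa_i$.
We may therefore take the slice $\kappa=[1,1,1,1,1]$, whose stabilizer is $\Sym_5$.
It is defined by the equations
\[
\sum_{j\ne i}c_{ij}/p_{ij}=0\qquad(1\leq i\leq5),
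\]
which are linear in $f$ and have rank $4$.
So $U/G\sim\proj E/\Sym_5$ for a linearized bundle $E$ of rank $9$ over an open subset of $Z$, and Lemma \ref{S5} applies again.
\end{proof}

\subsection{Cubic surfaces and double planes}

\begin{proposition}
The spaces $\M_{7,7,1}$ and $\M_{8,8,1}$ are rational.
\end{proposition}

\begin{proof}
For $d=3$, $Y$ is a cubic surface $f=0$, and $B$ is cut out by a unique quadric $Q=0$.
Thus $U=\proj^{19}\times\proj^9$ and $G=\PGL_4$.
Let $\Delta_Q$ be the Laplace operator of $Q$, and send $(f,Q)$ to the pair formed by the quadric and the plane $\Delta_Qf=0$.
Pairs of a smooth quadric and a transverse plane form one orbit, with stabilizer $\Or_3$.
The fiber is open in the projectivization of a representation of $\Or_3$.
Now use the slice method and Theorem \ref{Katsylo}.

For $d=2$, $Y$ is given by $w^2=f$ in $\proj(1,1,1,2)$, and $B$ by $w=Q$, where $f$ and $Q$ are ternary forms of degree $4$ and $2$.
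A scaling of $w$ can be absorbed in the other variables.
So $U=\{(f,Q)\}=\C^{21}$ and $G=\GL_3$.
Fixing $Q$ leaves a representation of $\Or_3$.
\end{proof}


\section{The case $g\geq3$}\label{sec:g>2}

Throughout this section $g\geq3$ and $k>0$.

\subsection{Period maps and adjoint systems}

For $n\geq-1$ let $\F_n$ be the ruled surface with base coordinates $s,t$ and a fiber coordinate $x$ of weight $n$.
The section $\Sigma=\{x=\infty\}$ has $\Sigma^2=-n$.
Thus $\F_{-1}$ is the surface $\F_1$, but with $\Sigma$ a section of square $1$.
Let $F$ be a fiber, and $L_{u,v}$ the class of degree $u$ on $F$ and $v$ on $\Sigma$.
The canonical class is $L_{-2,n-2}$, and the members of $|L_{3,j}|$ have equations
\begin{equation}\label{cubic}
f_0x^3+f_1x^2+f_2x+f_3=0,\qquad f_\nu\in V_{j+\nu n}.
\end{equation}
The automorphisms preserving the ruling and $\Sigma$ form a group of dimension $n+5$.
They are
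\begin{equation}\label{aut}
(s,t,x)\mapsto(\gamma(s,t),\ \mu x+e(s,t)),\qquad\gamma\in\SL_2,\ \mu\in\C^\times,\ e\in V_n,
\end{equation}
where $V_{-1}=0$.

Each row of Table \ref{table1} gives a surface $S$, a linear system $U$ of curves $C$, and a fixed nodal union $R$ of smooth rational curves, such that $C+R\in|{-2K_S}|$.
In rows 5--7 we write $R=R_1+R_2$ in the order shown, put $p=R_1\cap R_2$, and impose on $U$ the condition
\[
(C.R_1)_p\geq i .
\]
In the other rows $U$ is complete and we put $i=0$.
The group $G$ consists of the automorphisms of $S$ preserving $R$ and $U$.
The parameters range as follows.
\begin{itemize}
\item Row 1: $0\leq j\leq5$.
\item Row 5: $(j,i)=(0,0)$, or $1\leq j\leq3$ and $0\leq i\leq3$.
\item Row 6: $i=2$.
\item Row 7: $0\leq i\leq4$.
\end{itemize}

\begin{table}[ht]
\caption{Models for $g\geq3$}\label{table1}
\begin{tabular}{c|ccc|cc|cc}
&$S$&$C$&$R$&$g$&$k$&$\dim U$&$\dim G$\\ \hline
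1&$\F_{4-j}$&$L_{3,j}$&$\Sigma$&$10-j$&$1$&$27-2j$&$9-j$\\
2&$\proj^2$&quintic&line&$6$&$1$&$20$&$6$\\
3&$\F_0$&$L_{3,3}$&smooth, in $|L_{1,1}|$&$4$&$1$&$15$&$3$\\
4&$\proj^2$&quartic&smooth conic&$3$&$1$&$14$&$3$\\
5&$\F_{3-j}$&$L_{3,j}$&$F+\Sigma$&$7-j$&$2+i$&$21-2j-i$&$7-j$\\
6&$\F_1$&$L_{3,2}$&$\Sigma+F$&$5$&$4$&$15$&$5$\\
7&$\proj^2$&quartic&two lines&$3$&$2+i$&$14-i$&$4$\\
8&$\F_2$&$L_{3,0}$&$\Sigma+{}$two fibers&$4$&$3$&$15$&$5$
\end{tabular}
\end{table}

\begin{lemma}\label{adjoint}
For general $C\in U$, the double cover of $S$ branched along $C+R$ is birational to a 2-elementary $K3$ surface $(X,\iota)$ with $(g,k)$ as in the table.
The pair $(X,\iota)$ determines $(S,C,R)$ up to isomorphism.
\end{lemma}

\begin{proof}
If $i=0$, the system $U$ is free.
If $i>0$, it contains $R_1+|C-R_1|$, and $|C-R_1|$ is free.
The equations show that $U$ cuts out on $R_1$ every divisor of degree $(C.R_1)$ containing $ip$, and on $R_2$ every divisor of degree $(C.R_2)$ containing $p$.
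So $p$ is the only base point, and in general $(C.R_1)_p=i$ and $(C.R_2)_p=1$.
By Bertini's theorem a general $C$ is smooth, and $C+R$ is nodal, except at $p$ when $i>0$.
The curve $C$ is connected because it is nef and big, and adjunction gives its genus.

If $i>0$, blow up $p$ and add the exceptional curve to the strict transform of $R$.
The total curve is again bi-anticanonical and of the same shape, with $i$ lowered by one.
After $i$ such steps it is nodal, and we blow up the nodes and take the strict transform.
We obtain $\pi\colon Y\to S$ and a smooth curve in $|{-2K_Y}|$, along which $X\to Y$ is branched.
This curve consists of the strict transform $C_Y$ of $C$, those of the components of $R$, and $i$ further rational curves.
This gives $k$.

The pair $(X,\iota)$ determines $Y$, the branch curve, and its only irrational component $C_Y$.
Since $C$ is smooth,
\[
K_Y+C_Y=\pi^*(K_S+C)+(\text{an effective exceptional divisor}).
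\]
Hence the map defined by $|K_Y+C_Y|$ is $\pi$ followed by the map defined by $|K_S+C|$.
In rows 1--7 the class $K_S+C$ is respectively
\[
L_{1,2},\quad\mathcal{O}(2),\quad L_{1,1},\quad\mathcal{O}(1),\quad L_{1,1},\quad L_{1,1},\quad\mathcal{O}(1),
\]
and is very ample.
In row 8 it is $L_{1,0}$, which presents $S$ as the minimal resolution of a quadric cone.
So we recover $\pi\colon Y\to S$, and then $C$ and $R$ from the image of the branch curve.
\end{proof}

\begin{proposition}\label{birat g>2}
For every family in Table \ref{table1} the period map $U/G\dashrightarrow\moduli$ is birational.
All spaces with $g\geq3$ and $k>0$ arise in this way, except one of the two with $(g,k)=(3,2)$.
\end{proposition}

\begin{proof}
Let $C,C'\in U$ be general, and let an automorphism of $S$ carry $(C,R)$ to $(C',R)$.
It preserves the class of $C$.
In rows 5--7 it fixes $p$, and it preserves $R_1$ if $i\geq2$.
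So it belongs to $G$.
By Lemma \ref{adjoint} the period map separates orbits.
In each row $\dim U-\dim G=9+g-k$, so Lemma \ref{criterion} applies.

Rows 1, 3, 4, 5 and 7 together realize each pair $(g,k)$ of Theorem \ref{Nikulin} with $g\geq3$, $k>0$ exactly once.
Rows 2, 6 and 8 realize $(6,1)$, $(5,4)$ and $(4,3)$ a second time.
Their triplets $(S,C,R)$ are not isomorphic to the earlier ones: in rows 2 and 8 the surface is different, and in row 6 the curve $C$ is tangent to $\Sigma$ instead of $F$.
By \S\ref{ssec:period} they give the other parity.
\end{proof}

\subsection{The rationality}

\begin{proposition}
All the quotients $U/G$ in Table \ref{table1} are rational.
Hence so are the corresponding spaces $\moduli$.
\end{proposition}

\begin{proof}
\textit{Row 1.}
If $j=1$, take the slice on which the point $C\cap\Sigma$ is fixed.
It is a linear system acted on by a connected solvable group, so Theorem \ref{Miyata} applies.
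If $j\ne1$, apply Lemma \ref{translation} to \eqref{cubic} and \eqref{aut}, with $A=V_{4-j}$ and $e\cdot f_0=3ef_0$.
For $j=5$ we have $A=0$.
For $j=0,2,3,4$ take $f_0=1$, $st$, $s^3+t^3$, $s^4+t^4$.
The images
\[
V_4,\qquad\langle s^3t,\,s^2t^2,\,st^3\rangle,\qquad\langle s^4+st^3,\,s^3t+t^4\rangle,\qquad\langle s^4+t^4\rangle
\]
are nondegenerate in $V_4$.

\textit{Row 2.}
Let $R=\{z=0\}$ and write the quintic as $\sum f_iz^i$ with $f_i\in V_{5-i}$.
Apply Lemma \ref{translation} to the translations $(s,t)\mapsto(s+\alpha z,t+\beta z)$.
They add $\alpha\partial_sf_0+\beta\partial_tf_0$ to $f_1$.
For $f_0=s^5+t^5$ we get the nondegenerate plane $\langle s^4,t^4\rangle$.

\textit{Rows 3 and 4.}
Here $G$ is $\Or_3$ and ${\rm SO}_3$ respectively, acting linearly on the equations.
Theorem \ref{Katsylo} applies.

\textit{Rows 5--7.}
The group $G$ exchanges $R_1$ and $R_2$ only when $i\leq1$ and $S$ is $\F_0$ or $\proj^2$.
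These four cases are in Lemma \ref{swap}.
In all others $G$ is connected and solvable, and Theorem \ref{Miyata} applies.

\textit{Row 8.}
Letting the two fibers vary, we have $U/G\sim(|L_{3,0}|\times\proj V_2)/\aut(\F_2)$ by the slice method.
Normalize $f_0=1$ and $f_1=0$ in \eqref{cubic}.
What remains is the quotient of $V_4\oplus V_6\oplus V_2$ by $\SL_2\times(\C^\times)^2$, which is rational by Theorem \ref{Katsylo}.
\end{proof}

\subsection{Hyperelliptic curves of genus three}

\begin{proposition}
The second space with $(g,k)=(3,2)$ is rational.
\end{proposition}

\begin{proof}
For general $(f_0,f_4,f_8)\in U=V_0\oplus V_4\oplus V_8$, the equation
\[
w^2=f_0x^4+f_4x^2+f_8
\]
defines a $K3$ surface $X$, a double cover of $\F_2$ with smooth branch curve.
Let $\iota$ change the sign of $x$ and keep $w$.
It fixes the hyperelliptic curve $C\colon w^2=f_8$ over $x=0$, and the two rational curves $w/x^2=\pm\sqrt{f_0}$ over $\Sigma$.
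Thus $\iota$ is non-symplectic and $(g,k)=(3,2)$.

The system $|C|$ has dimension $3$, so it is the pullback of $|L_{1,0}|$.
Hence $(X,\iota)$ determines the covering $X\to\F_2$, its branch curve, and the section $x=0$.
The period map therefore separates the orbits of $G=\SL_2\times(\C^\times)^2$, where the torus rescales $x$ and $w$.
Since $\dim U-\dim G=10$, Lemma \ref{criterion} applies, and $U/G$ is rational by Theorem \ref{Katsylo}.
The space obtained is not the one in Table \ref{table1}, because a smooth plane quartic is not hyperelliptic.
\end{proof}


\section{The case $g=2$}\label{sec:g=2}

We now treat the spaces with $g=2$ other than $\M_{10,8,0}$.

\subsection{Period maps and symmetric sextics}

Consider the sextic forms $\Phi(s,t,z)$ in Table \ref{table2}, where $c\in\C$ and $f_n\in V_n$.
They are even in $z$.
Let $U$ be the vector space of the parameters $c$ and $f_n$ in a given row.
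In rows 1 and 2 let $G=\GL_2\times\C^\times$, acting on $(s,t)$ and on $z$.
In rows 3--5 let $G$ be its subgroup preserving the line $s=0$.
In each row $G$ acts linearly on $U$; in row 4 we mean its action on the pair $(csz^2+f_3,\ s^{k-3}f_{9-k})$.

\begin{table}[ht]
\caption{Models for $g=2$}\label{table2}
\begin{tabular}{c|l|c|cc}
&$\Phi$&$k$&$\dim U$&$\dim G$\\ \hline
1&$cz^6+f_2z^4+f_4z^2+f_6$&$0$&$16$&$5$\\
2&$f_2z^4+f_4z^2+f_6$&$1$&$15$&$5$\\
3&$cs^2z^4+f_4z^2+f_6$&$2$&$13$&$4$\\
4&$(csz^2+f_3)^2+s^{k-3}f_{9-k}$&$3,\dots,9$&$15-k$&$4$\\
5&$s(csz^4+sf_2z^2+f_5)$&$5$&$10$&$4$
\end{tabular}
\end{table}

In row 4 the forms $f_3$ and $f_{9-k}$ are independent, also when $k=6$.
Let $X$ be the minimal resolution of the double plane $w^2=\Phi$, and let $\iota$ be induced by $(s,t,z,w)\mapsto(s,t,-z,w)$.
Put $o=[0,0,1]$.

\begin{lemma}
For a general point of $U$, the pair $(X,\iota)$ is a 2-elementary $K3$ surface whose fixed locus consists of a curve of genus $2$ and $k$ rational curves.
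\end{lemma}

\begin{proof}
Apply Bertini's theorem while varying the last form in $\Phi$.
In rows 1--3 it shows that the sextic is smooth outside $o$.
In rows 4 and 5 it shows smoothness outside the line $s=0$.
That line meets the sextic of row 4, and the quintic of row 5, only at $o$, so the same conclusion holds.

For $k=0$ the sextic misses $o$.
For $k>0$ we claim that it has an $A_{2k-1}$-point at $o$.
This is clear in row 2.
In the other rows put $z=1$, and use the local coordinates $t$ and $\sigma$, where $\sigma=cs+f_3$ in row 4 and $\sigma=s$ otherwise.
Give $t$ weight $1$ and $\sigma$ weight $k$.
The part of lowest weight in $\Phi$ is a combination, with nonzero coefficients, of $\sigma^2$ and $t^{2k}$ in rows 3 and 4, and of $\sigma^2$ and $\sigma t^5$ in row 5.
(In row 4 with $k>3$, the lowest term of $s$ is a multiple of $t^3$, and $3(k-3)+9-k=2k$.)
This proves the claim, and $X$ is a $K3$ surface.

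The fixed points of $\iota$ lie over the line $z=0$ or over $o$.
The sextic is transverse to the line, since it is smooth there and $\partial_z\Phi$ vanishes on the line.
So the line gives a fixed curve $C$ of genus $2$, and $\iota$ is non-symplectic.
In the chart $z=1$ the involution is $(s,t,w)\mapsto(-s,-t,-w)$.
For $k=0$ it exchanges the two points over $o$.
For $k>0$, apply the Weierstrass preparation theorem in $s$ to the even function $\Phi(s,t,1)$, and complete the square.
Both operations respect the involution, and they bring the singularity to the form
\[
uv=\tau^{2k},\qquad\iota(u,v,\tau)=(-u,-v,-\tau).
\]
Its exceptional curves $E_1,\dots,E_{2k-1}$ are preserved by $\iota$, and $u/\tau^\nu$ is a coordinate on $E_\nu$.
Hence $E_\nu$ is pointwise fixed exactly when $\nu$ is odd, which happens $k$ times.
\end{proof}

\begin{proposition}
For every family in Table \ref{table2} the period map $U/G\dashrightarrow\moduli$ is birational.
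All spaces with $g=2$ other than $\M_{10,8,0}$ arise in this way.
\end{proposition}

\begin{proof}
The system $|C|$ has dimension $2$, so it defines the given map $X\to\proj^2$.
An isomorphism between two pairs $(X,\iota)$ therefore induces a projective transformation which commutes with $z\mapsto-z$ and carries one sextic to the other.
After rescaling, this is an element of $\GL_2\times\C^\times$ carrying one form $\Phi$ to the other.
In rows 3--5 it preserves the tangent cone $s^2=0$ at $o$, so it lies in $G$.
The form $\Phi$ determines the point of $U$, except for the sign of $csz^2+f_3$ in row 4, and that sign is changed by $-1\in\GL_2$.
Thus the period map separates orbits, and Lemma \ref{criterion} applies since $\dim U-\dim G=11-k$.

Every $k$ from $0$ to $9$ occurs.
Row 2 does not give $\M_{10,8,0}$, since its members have a fixed curve of genus $2$.
For $k=5$, the sextic contains its tangent line at $o$ in row 5 but not in row 4, so these rows give both parities.
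\end{proof}

\subsection{The rationality}

\begin{proposition}
The quotients $U/G$ in Table \ref{table2} are rational.
Hence so is $\moduli$ for $g=2$, $(r,a,\delta)\ne(10,8,0)$.
\end{proposition}

\begin{proof}
In rows 1 and 2 the group $G$ is a quotient of $\SL_2\times(\C^\times)^2$, and Theorem \ref{Katsylo} applies.
In rows 3--5 it is connected and solvable, and Theorem \ref{Miyata} applies.
\end{proof}


\section{The case $g\leq1$}\label{sec:g<2}

It remains to treat the spaces with $g\leq1$, together with $\M_{10,8,0}$.
From now on we regard them only as modular varieties $\mathcal{F}(L_-)$.
Put $n=20-r$, so that $L_-$ has signature $(2,n)$ and length $n+2-2g$.

\subsection{Reduction by duality}

\begin{lemma}[cf.\ \cite{Ko}, \cite{D-K}]\label{dual}
Let $\Lambda$ be an integral lattice of signature $(2,n)$.
Assume that $\Lambda^\vee/\Lambda\simeq(\Z/2)^b$ and that all vectors of $\Lambda^\vee$ have integral norm.
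Then $\Lambda^\vee(2)$ is an even 2-elementary lattice of length $n+2-b$.
Its parity is $0$ if $\Lambda$ is even and $1$ if $\Lambda$ is odd.
Moreover $\mathcal{F}(\Lambda^\vee(2))=\mathcal{F}(\Lambda)$.
\end{lemma}

\begin{proof}
The norms in $\Lambda^\vee(2)$ are even by assumption.
With respect to the doubled form, the dual of $\Lambda^\vee$ is $\frac12\Lambda$.
The group $\frac12\Lambda/\Lambda^\vee$ is killed by $2$ and has order $2^{n+2-b}$.
For $\lambda\in\Lambda$ the doubled norm of $\lambda/2$ is $(\lambda,\lambda)/2$, which gives the parity.
Finally, a lattice and its dual have the same isometries.
\end{proof}

\begin{proposition}\label{easy}
The spaces remaining to be treated are rational if $\delta=0$ or $n\leq2$.
\end{proposition}

\begin{proof}
Lemma \ref{dual} with $\Lambda=L_-$ gives
\begin{gather*}
\M_{10,8,0}\sim\M_{10,4,0},\qquad\M_{10,10,0}\sim\M_{10,2,0},\\
\M_{14,6,0}\sim\M_{14,2,0},\qquad\M_{18,4,0}\sim\M_{18,0,0}.
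\end{gather*}
The spaces on the right were treated in \S\ref{sec:g>2} and \S\ref{sec:g=2}.
The space $\M_{20,2,1}$ is a point.

For the other five cases, give the integral $2\times2$ matrices $(m_{ij})$ the norm $-2\det$.
The lattices $L_-$ for $(18,2,0)$, $(18,2,1)$, $(18,4,1)$ are
\[
\hyp\oplus\hyp(2),\qquad\hyp\oplus\langle2\rangle\oplus\langle-2\rangle,\qquad\langle2\rangle^2\oplus\langle-2\rangle^2 .
\]
They are the sublattices defined modulo $2$ by $m_{21}\equiv0$, by $m_{12}\equiv m_{21}$, and by $m_{12}\equiv m_{21}$, $m_{11}\equiv m_{22}$ respectively.
So they are preserved by $\Gamma(2)\times\Gamma(2)$, acting by left and right multiplication.
The lattices $\langle2\rangle\oplus\hyp$ for $(19,1,1)$ and $\langle2\rangle^2\oplus\langle-2\rangle$ for $(19,3,1)$ consist of the traceless matrices, and of those among them with $m_{12}\equiv m_{21}$.
They are preserved by $\Gamma(2)$, acting by conjugation.
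In both cases a component of the period domain is the product $\mathbb{H}^n$ of upper half planes, with the usual action of $\Gamma(2)^n$.
Hence $\mathcal{F}(L_-)$ is dominated by the rational variety $(\Gamma(2)\backslash\mathbb{H})^n$.
As $n\leq2$, it is rational by the theorems of L\"uroth and Castelnuovo.
\end{proof}

Fifteen spaces are left, all with $\delta=1$: those with $g=0$, $3\leq n\leq9$, and those with $g=1$, $3\leq n\leq10$.

\subsection{Elliptic surfaces with an $I_m^*$-fiber}

We refer to \cite{S-S} for Weierstrass models, Tate's algorithm and Mordell--Weil groups.
For each of the fifteen pairs $(g,n)$, take the data in Table \ref{table3} and consider the elliptic surfaces
\begin{equation}\label{Weierstrass}
X\colon\quad y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t),\qquad\deg a_\nu\leq d_\nu .
\end{equation}
If $m>0$, we put $l=1+\lceil m/2\rceil$ and require
\[
t\mid a_2,\qquad t^{l+1}\mid a_4,\qquad t^{m+3}\mid a_6 .
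\]
In the single case $m=0$, we put $l=2$ and require $t\mid a_2$, $t^2\mid a_4$, $t^4\mid a_6$.

\begin{table}[ht]
\caption{Models for $g\leq1$}\label{table3}
\begin{tabular}{c|cc|cc|cc}
&$g$&$n$&$m$&$(d_2,d_4,d_6)$&fiber at $\infty$&$W_\infty$\\ \hline
1&$0$&$6,\dots,9$&$14-n$&$(4,8,12)$&smooth&$0$\\
2&$0$&$3,4,5$&$6-n$&$(2,4,7)$&$II^*$&$E_8$\\
3&$1$&$4,\dots,10$&$10-n$&$(3,6,9)$&$I_0^*$&$D_4$\\
4&$1$&$3$&$4$&$(2,5,7)$&$III^*$&$E_7$
\end{tabular}
\end{table}

Let $U$ be the space of these cubics in $x$.
It is the affine chart $f_0=1$ of a linear subsystem of $|L_{3,0}|$ on $\F_4$.
Let $G$ be the group of automorphisms \eqref{aut} of $\F_4$ such that $\gamma$ fixes $t=0$, and also $t=\infty$ in rows 2--4, and such that $t^l\mid e$ and $\deg e\leq d_2$ as a polynomial in $t$.
Substitution shows that $G$ preserves $U$.
It is connected and solvable, of dimension $\varepsilon+d_2-l+2$, where $\varepsilon=2$ in row 1 and $\varepsilon=1$ otherwise.
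For $m>0$ we have $\dim U=d_2+(d_4-l)+(d_6-m-2)$, and for $m=0$ we have $\dim U=14$.
In all cases
\begin{equation}\label{dimension}
\dim U-\dim G=d_4+d_6-m-4-\varepsilon=n .
\end{equation}

Take a general point of $U$.
By Tate's algorithm, $X$ is a $K3$ surface with a fiber of type $I_m^*$ at $t=0$, and with the fiber listed in the table at $t=\infty$.
By Bertini's theorem, applied while varying $a_6$, the Weierstrass model is smooth over $t\ne0,\infty$.
So all other fibers are irreducible.
The fiber class $F$, the zero section $O$, and the fiber components disjoint from $O$ span a lattice
\[
N=\hyp\oplus W_\infty\oplus W_0,\qquad W_0=D_{m+4},
\]
of rank $20-n$.

We distinguish a component $\Theta$ of multiplicity one in the fiber at $0$, disjoint from $O$.
If $m>0$, it is the one nearest to the component meeting $O$.
If $m=0$, the three candidates correspond to the roots of
\[
P(u)=t^{-3}\bigl((tu)^3+a_2(tu)^2+a_4tu+a_6\bigr)\big|_{t=0},
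\]
and we take the one given by the root $u=0$.
In the basis of $W_0^\vee$ dual to the components, the vector corresponding to $\Theta$ has norm $-1$.
Let $v\in A_{W_0}$ be its class, which has order $2$.
Inside $A_N=A_{W_\infty}\oplus A_{W_0}$ we have
\begin{equation}\label{vperp}
q(v)=1,\qquad v^\perp=A_{W_\infty}\oplus\langle v\rangle .
\end{equation}

\begin{lemma}\label{lattice N}
$(1)$ The lattice $N$ is primitive in $H^2(X,\Z)$.

$(2)$ Every isometry of $A_N$ fixing $v$ is induced by a pair of automorphisms of the Dynkin diagrams of $W_\infty$ and $W_0$, the second of which fixes $\Theta$.
\end{lemma}

\begin{proof}
(1) The index of $N$ in its saturation is a power of $2$, because $|A_N|$ is.
Since $NS_X/N$ is the Mordell--Weil group, it is enough to exclude sections of order $2$.
So we have to show that the cubic in \eqref{Weierstrass} defines an integral curve on $\F_4$.
This is an open condition, and it holds for $x^3+tx^2+t^{d_6}\in U$.
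Indeed, a root of this cubic in $\C(t)$ would be a monomial $ct^\nu$ with $3\nu=2\nu+1=d_6$, which is impossible.

(2) The isometry preserves $v^\perp$, and we claim that it preserves $A_{W_\infty}$.
In rows 1 and 2 this group is zero.
In row 3, by \eqref{vperp}, its nonzero elements are the elements of $v^\perp$ other than $v$ with $q=1$.
In row 4 its nonzero element is the only element of $v^\perp$ with $q=1/2$.
This proves the claim, and the complement $A_{W_0}$ is then preserved too.
The diagram automorphisms of $D_4$ induce all automorphisms of $A_{D_4}$, and $A_{E_7}$ has no nontrivial automorphism.
The group $A_{W_0}$ has order $4$, and just one nontrivial automorphism fixing $v$.
It is induced by exchanging the two end vertices other than $\Theta$.
\end{proof}

\subsection{A period map}

Let $T=N^\perp\subset H^2(X,\Z)$, a lattice of signature $(2,n)$, and let $\xi\in A_T$ correspond to $v$.
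We attach to $X$ a lattice $L_X$ as follows.

In rows 1--3, let $\Lambda\supset T$ be the overlattice of index $2$ defined by $\xi$.
By \eqref{vperp} it is integral and odd, so $T$ is its sublattice of vectors of even norm.
Also $\Lambda^\vee/T=\xi^\perp$.
Hence $\Lambda^\vee/\Lambda\simeq A_{W_\infty}\simeq(\Z/2)^{2g}$, and all norms in $\Lambda^\vee$ are integral.
We put $L_X=\Lambda^\vee(2)$.
By Lemma \ref{dual} it is even and 2-elementary, of length $n+2-2g$ and parity $1$.

In row 4 we put $L_X=T$.
Here $A_N=A_{E_7}\oplus A_{D_8}$, so $T$ is 2-elementary of length $3=n+2-2g$ and parity $1$, and $\xi$ is the only element of $A_T$ with $q=1$.

Thus $L_X\simeq L_-$ in every case, and $L_X$ determines the pair $(T,\xi)$.
The line $H^{2,0}(X)\subset L_X\otimes\C$ gives a $G$-invariant period map $U\dashrightarrow\mathcal{F}(L_-)$.
It is algebraic by Borel's theorem \cite{Bo} on holomorphic maps to arithmetic quotients.

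\begin{proposition}\label{birat g<2}
The induced map $U/G\dashrightarrow\mathcal{F}(L_-)$ is birational.
\end{proposition}

\begin{proof}
By \eqref{dimension} and Lemma \ref{criterion}, it suffices to show that the period map separates orbits.
Let $X$ and $X'$ be general members with the same period.
Then there is a Hodge isometry $L_X\to L_{X'}$, hence a Hodge isometry $T\to T'$ sending $\xi$ to $\xi'$.
It induces an isometry $A_N\to A_{N'}$ sending $v$ to $v'$.
By Lemma \ref{lattice N} this comes from an isometry $N\to N'$ which sends $F,O,\Theta$ to $F',O',\Theta'$ and matches the components of the fibers at $0$, and those at $\infty$.
The two isometries extend to a Hodge isometry $\varphi\colon H^2(X,\Z)\to H^2(X',\Z)$.

The class $h=2F+O$ is nef and big.
The curves orthogonal to it are $O$ and the fiber components disjoint from $O$.
They are linearly independent, so some $w\in N$ is positive on all of them.
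For large $\nu$ the class $\nu h+w$ is ample, and so is its image under $\varphi$, for the same reason.
By the Torelli theorem (\cite{Hu}), a Hodge isometry taking an ample class to an ample class is induced by an isomorphism.
We obtain an isomorphism $X\to X'$ of elliptic surfaces which respects the zero sections, the reducible fibers and $\Theta$.

On the Weierstrass models this isomorphism is given by a substitution \eqref{aut}, in which $\gamma$ fixes $0$, and also $\infty$ in rows 2--4.
After applying an element of $G$ we may assume that it is $x\mapsto x+e(t)$.
Then
\[
a_2'-a_2=3e,\qquad a_4'-a_4=e\,(a_2+a_2').
\]
The first equation gives $\deg e\leq d_2$ and $t\mid e$.
The polynomials $P$ and $P'$ differ by the translation by $(e/t)(0)$.
For $m>0$ both have their only multiple root at $0$, and for $m=0$ both have the root belonging to $\Theta$ at $0$.
Hence $t^2\mid e$, which settles the case $m=0$.
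For $m>0$ it follows that $a_2+a_2'$ vanishes at $0$ to order exactly one, and the second equation gives $t^l\mid e$.
So the substitution belongs to $G$.
\end{proof}

\subsection{The rationality}

\begin{proposition}
The quotients $U/G$ for Table \ref{table3} are rational.
Hence $\M_{r,a,1}$ is rational for $g\leq1$ and $r\leq17$.
\end{proposition}

\begin{proof}
The variety $U$ is open in a linear system preserved by the connected solvable group $G$.
Apply Theorem \ref{Miyata} and Proposition \ref{birat g<2}.
\end{proof}

We have treated $7$ spaces in \S\ref{sec:k=0}, $30$ in \S\ref{sec:g>2}, $11$ in \S\ref{sec:g=2} and $25$ in this section.
By Theorem \ref{Nikulin} these are all the spaces except $\M_{1,1,1}$ and $\M_{2,2,0}$.
This completes the proof of Theorem \ref{main}.


\begin{thebibliography}{99}

\bibitem{A-N} V.~Alexeev, V.~V.~Nikulin, \textit{Del Pezzo and $K3$ surfaces}, MSJ Memoirs \textbf{15}, 2006.

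\bibitem{Al} D.~Allcock, \textit{The period lattice for Enriques surfaces}, Math. Ann. \textbf{317} (2000), 483--488.

\bibitem{B-K} F.~A.~Bogomolov, P.~I.~Katsylo, \textit{Rationality of some quotient varieties}, Math. USSR-Sb. \textbf{54} (1986), 571--576.

\bibitem{Bo} A.~Borel, \textit{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem{C-G-R} V.~Chernousov, P.~Gille, Z.~Reichstein, \textit{Resolving $G$-torsors by abelian base extensions}, J. Algebra \textbf{296} (2006), 561--581.

\bibitem{C-M-W} A.~Clingher, A.~Malmendier, B.~Williams, \textit{On the Vinberg family of $K3$ surfaces}, arXiv:2606.07849.

\bibitem{Do} I.~Dolgachev, \textit{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem{D-K} I.~Dolgachev, S.~Kond\=o, \textit{The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces}, Izv. Math. \textbf{77} (2013); arXiv:1201.6093.

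\bibitem{Hu} D.~Huybrechts, \textit{Lectures on $K3$ surfaces}, Cambridge Univ. Press, 2016.

\bibitem{K-K} G.~Kapustka, M.~Kapustka, \textit{Equations of log del Pezzo surfaces of index $\leq2$}, arXiv:math/0512527.

\bibitem{Ka} P.~I.~Katsylo, \textit{Rationality of fields of invariants of reducible representations of $\SL_2$}, Moscow Univ. Math. Bull. \textbf{39} (1984), 80--83.

\bibitem{Ko} S.~Kond\=o, \textit{The rationality of the moduli space of Enriques surfaces}, Compositio Math. \textbf{91} (1994), 159--173.

\bibitem{L-O} R.~Laza, K.~O'Grady, \textit{Birational geometry of the moduli space of quartic $K3$ surfaces}, Compositio Math. \textbf{155} (2019); arXiv:1607.01324.

\bibitem{Ma1} S.~Ma, \textit{The unirationality of the moduli spaces of 2-elementary $K3$ surfaces}, Proc. London Math. Soc. \textbf{105} (2012), 757--786.

\bibitem{Ma2} S.~Ma, \textit{Rationality of the moduli spaces of 2-elementary $K3$ surfaces}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1110.5110.

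\bibitem{Mi} T.~Miyata, \textit{Invariants of certain groups I}, Nagoya Math. J. \textbf{41} (1971), 69--73.

\bibitem{Na} N.~Nakayama, \textit{Classification of log del Pezzo surfaces of index two}, J. Math. Sci. Univ. Tokyo \textbf{14} (2007), 293--498.

\bibitem{Ni1} V.~V.~Nikulin, \textit{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{Ni2} V.~V.~Nikulin, \textit{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. \textbf{22} (1983), 1401--1475.

\bibitem{P-V} V.~L.~Popov, E.~B.~Vinberg, \textit{Invariant theory}, Algebraic Geometry IV, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994.

\bibitem{S-S} M.~Sch\"utt, T.~Shioda, \textit{Elliptic surfaces}, Adv. Stud. Pure Math. \textbf{60} (2010), 51--160.

\bibitem{SB1} N.~I.~Shepherd-Barron, \textit{The rationality of some moduli spaces of plane curves}, Compositio Math. \textbf{67} (1988), 51--88.

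\bibitem{SB2} N.~I.~Shepherd-Barron, \textit{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. \textbf{70} (1989), 13--25.

\bibitem{Vi} E.~B.~Vinberg, \textit{Some free algebras of automorphic forms on symmetric domains of type IV}, Transform. Groups \textbf{15} (2010), 701--741.

\bibitem{Yo1} K.-I.~Yoshikawa, \textit{$K3$ surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space}, Invent. Math. \textbf{156} (2004), 53--117.

\bibitem{Yo2} K.-I.~Yoshikawa, \textit{$K3$ surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space, II}, J. Reine Angew. Math. \textbf{677} (2013), 15--70.

\end{thebibliography}

\end{document}
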